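\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}
\begin{center}
{\large \bf STRANGE QUARK MATTER WITH A BAG CONSTANT}\\[2mm]
{\large \bf BOUNDED BY THE STRANGE CONDENSATE}\\[8mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We derive a lower bound on the energy per baryon of cold strange quark matter
which contains no adjustable bag constant. The quarks are quasiparticles with
effective masses in a background with an arbitrary potential. The dependence of
the vacuum energy on the strange quark mass forces $B^{1/4}\ge 185$ MeV in a
chirally restored phase, or $211(5)$ MeV if one-loop chiral perturbation theory
is used. The best previous bound was $163$ MeV. It follows that $E/A\ge 1059$ MeV
or $1206(27)$ MeV, respectively, for every value of the coupling constant. With
the one-loop value, partial restoration does not reopen the stability window,
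provided that the constituent strange mass scales with the strange condensate
and exceeds about $490$ MeV in vacuum.
\end{abstract}

\section{Introduction}
According to the hypothesis of Bodmer and Witten \cite{BW}, strange quark matter
(SQM) is more strongly bound than $^{56}$Fe, while two-flavor quark matter is not:
\begin{equation} \label{window}
(E/A)_{uds}<930\ \mbox{MeV}\le (E/A)_{ud}.
\end{equation}
A Fermi gas satisfies (\ref{window}) in a window of bag constants which ends at
$B^{1/4}=163$ MeV \cite{FJ}. Schertler, Greiner, and Thoma \cite{SGT} gave the
quarks effective masses from the hard dense loop self energy. For $B^{1/4}=145$
MeV and $m_s=150$ MeV they found that $E/A$ rises from 874 MeV at coupling $g=0$
to 943 MeV at $g=3$. As long as $B$ is free, however, this rise can be undone by
lowering $B$. Stability windows accordingly persist in perturbative QCD
\cite{KRV}, in paired matter \cite{LH,YG}, and in recent models with medium
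dependent masses \cite{TLG,PKD}.

The bag constant is not free once chiral symmetry breaking is described
dynamically. In Nambu--Jona-Lasinio models \cite{BO,KF} and in a linear sigma
model \cite{HRZ} it has been found numerically that melting the strange
condensate costs too much energy for SQM to form. These findings refer to
particular potentials, and another chiral model does admit (\ref{window})
\cite{PKD}. The strongest bound obtained from QCD that we know of is due to Bai
and Chen \cite{BC1,BC2}, who derived $B^{1/4}\ge 163$ MeV from the trace anomaly.
Using the $O(g^4)$ pressure, they concluded that $E/A>1130$ MeV. They assume that
the quark and gluon condensates all vanish in SQM, and they explicitly leave the
case of partial restoration open.

Here we turn the mechanism of refs.~\cite{BO,KF,HRZ} into an inequality which
holds for every potential. We use the background of SQM as a trial state in the
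theory with a massless strange quark, where it cannot lie below the vacuum. The
resulting bound on $B$ is 1.7 to 2.8 times that of ref.~\cite{BC2}. It requires
no assumption about the gluon condensate, and it extends to partial restoration.

\section{Vacuum Energy}
In this section we relate the bag constant to the strange condensate. As in
ref.~\cite{SGT}, the current masses of up and down quarks are neglected. The
strange current mass $m$ is varied between zero and its physical value $m_s$.

We describe the interior of quark matter by a uniform background $\phi$, which
stands for any set of order parameters, such as the quark and gluon condensates.
The mass enters the Hamiltonian through $m\bar ss$. We therefore write the energy
density of the background without quarks as $U(\phi)-m\sigma(\phi)$, where
$\sigma=-\langle\bar ss\rangle$ is its strange condensate. The function $U$ is
arbitrary. The vacuum is the background of lowest energy,
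\begin{equation} \label{vac}
\epsilon_v(m)=\min_\phi\,[\,U(\phi)-m\sigma(\phi)\,],
\end{equation}
and its condensate is $\Sigma(m)=-d\epsilon_v/dm$. We put $\Sigma_0=\Sigma(0^+)$,
$\Sigma_s=\Sigma(m_s)$, and
\begin{equation} \label{defW}
W=\epsilon_v(0)-\epsilon_v(m_s)=\int_0^{m_s}\Sigma(m)\,dm .
\end{equation}
We require that these vacuum quantities have their QCD values.

The bag constant is the energy density of the background relative to the
physical vacuum,
\begin{equation}
B=U(\phi)-m_s\sigma-\epsilon_v(m_s)
 =[\,U(\phi)-\epsilon_v(0)\,]+W-m_s\sigma .
\end{equation}
By (\ref{vac}) both $B$ and the square bracket are non-negative. Hence
\begin{equation} \label{Bbound}
B\ge W-m_s\sigma .
\end{equation}
In particular $B\ge W$ in a chirally restored background, $\sigma=0$.

In QCD the condensates contain a divergent perturbative term. It is the same in
all states and drops out of $B$, and we remove it by using the $\overline{\rm MS}$
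scheme at 2 GeV. In the perturbative vacuum $\sigma$ is then negative and of
order $m_s^3\ln m_s$ \cite{McN}, so that setting it to zero only weakens
(\ref{Bbound}). We take $m_s=93.5$ MeV \cite{PDG} and the lattice results
\cite{Liang,McN}
\begin{equation} \label{input}
\Sigma_0^{1/3}=233(1)(2)\ \mbox{MeV},\qquad \Sigma_s^{1/3}=290(15)\ \mbox{MeV}.
\end{equation}
A different lattice method gives $\Sigma_s^{1/3}=296(11)$ MeV \cite{Davies}.

We evaluate $W$ in two ways. First, $\epsilon_v$ is a minimum of linear functions
of $m$ and hence concave. Thus $\Sigma(m)$ does not decrease, in agreement with
(\ref{input}), and
\begin{equation} \label{W1}
W\ge W_1=m_s\Sigma_0=1.18\times10^9\ \mbox{MeV}^4=(185\ \mbox{MeV})^4 .
\end{equation}
No expansion in $m_s$ is involved here.

Second, the growth of $\Sigma(m)$ can be included by chiral perturbation theory
\cite{GL}. At one loop every Goldstone boson of mass $M_P$ contributes
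$M_P^4\ln M_P^2/(64\pi^2)$ to $\epsilon_v$, and the other terms of this order are
proportional to $m^2$. The pions are massless, while $M_P^2\propto m$ for the four
kaons and the $\eta$. For $m=\lambda m_s$ this gives
\begin{equation} \label{chpt}
\epsilon_v(0)-\epsilon_v(\lambda m_s)=\lambda\, m_s\Sigma_0+\lambda^2(C-L\ln\lambda),
\qquad L=\frac{4M_K^4+M_\eta^4}{64\pi^2},
\end{equation}
with the meson masses taken at $\lambda=1$. The constant $C$ contains all low
energy constants of this order. The derivative of (\ref{chpt}) at $\lambda=1$
equals $m_s\Sigma_s$, so that $2C=m_s(\Sigma_s-\Sigma_0)+L$. Up to terms of third
order in $m_s$, $W$ is therefore equal to
\begin{equation} \label{W2}
W_2=\frac{m_s(\Sigma_0+\Sigma_s)+L}{2}
=1.99(18)\times10^9\ \mbox{MeV}^4=(211(5)\ \mbox{MeV})^4 .
\end{equation}
We have used $M_K=486$ MeV and $M_\eta^2=4M_K^2/3$, as appropriate for massless up
and down quarks. The error is that of (\ref{input}). As an indication of the
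truncation error, dropping $L$ altogether would give $(204\ \mbox{MeV})^4$.

The trace anomaly assigns only $m_s\Sigma_s/4$ of the bag constant to the strange
condensate \cite{BC2}. This is consistent with (\ref{W1}). The term $m_s\Sigma_0$
scales as $m_s\Lambda_{\rm QCD}^3$, so three quarters of it appear in the gluonic
part of the anomaly, as expressed by a low energy theorem \cite{NSVZ}.
Eq.~(\ref{Bbound}) retains all of it.

\section{Equation of State}
The background gives each flavor a scalar mass $M_f(\phi)\ge0$. A quark of scalar
mass $M$ and chemical potential $\mu$ has the effective mass \cite{SGT}
\begin{equation} \label{mstar}
m^*=\frac M2+\sqrt{\frac{M^2}{4}+\alpha^2\mu^2},\qquad
\alpha^2=\frac{g^2}{6\pi^2}<1 ,
\end{equation}
and we write $\beta^2=1-\alpha^2$. The density and pressure of one flavor are
\begin{equation}
\rho(\mu,M)=\frac{(\mu^2-{m^*}^2)^{3/2}}{\pi^2},\qquad
p(\mu,M)=\int_0^\mu\rho(\mu',M)\,d\mu' ,
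\end{equation}
with $\rho=0$ for $\mu\le m^*$. Defining $p$ by this integral includes the
function $B^*(\mu)$ needed for thermodynamic consistency \cite{SGT,GY}.

Since $m^*/\mu$ does not increase with $\mu$, the ratio $\rho/\mu^3$ does not
decrease. Thus $p$ is convex, and the energy density $\epsilon_f$ of a flavor of
density $\rho_f$ is its Legendre transform. For every $\mu$ we then have
\begin{equation} \label{legendre}
\epsilon_f\ge\mu\rho_f-p(\mu,M_f),
\end{equation}
with equality if and only if $\rho_f=\rho(\mu,M_f)$. The same holds for the
electrons, which we take to be massless, with $p_e=\mu_e^4/(12\pi^2)$. The total
energy density and the baryon density are
\begin{equation} \label{total}
\epsilon=B+\epsilon_u+\epsilon_d+\epsilon_s+\epsilon_e,\qquad
\rho_B=(\rho_u+\rho_d+\rho_s)/3 .
\end{equation}
The model of ref.~\cite{SGT} is the special case $\sigma=0$, $M_u=M_d=0$,
$M_s=m_s$.

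We also need an upper bound on $p$. Eq.~(\ref{mstar}) implies
${m^*}^2=Mm^*+\alpha^2\mu^2$, so the threshold $\mu=m^*$ lies at $\mu=M/\beta^2$.
Above threshold $m^*\ge M/\beta^2$, and therefore
\begin{equation}
\mu^2-{m^*}^2=\beta^2\mu^2-Mm^*\le\beta^2(\mu^2-M^2/\beta^4).
\end{equation}
This gives $\rho\le\beta^3\mu(\mu^2-M^2/\beta^4)/\pi^2$. Integrating from the
threshold, we find
\begin{equation} \label{pbound}
p(\mu,M)\le\frac{\beta^3\mu^4}{4\pi^2}\,(1-x^2)^2,\qquad x=\frac{M}{\beta^2\mu}\le1,
\end{equation}
while $p=0$ for $x\ge1$.

With $\beta$ replaced by 1, these properties of $\rho$ and $p$ hold for any
continuous $m^*(\mu,M)\ge M$ for which $m^*/\mu$ does not increase. The bounds
quoted below for $g=0$ therefore cover all such effective masses, including
(\ref{mstar}) with a running coupling.

\section{Strange Quark Matter with Restored Chiral Symmetry}
Consider a state of arbitrary density and composition with $E/A={\cal E}$. We
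apply (\ref{legendre}) with $\mu={\cal E}/3$ to each flavor and drop
$\epsilon_e\ge0$. Using (\ref{Bbound}) and (\ref{pbound}), we obtain
\begin{equation} \label{master}
0=\epsilon-{\cal E}\rho_B\ge B-\sum_f p({\cal E}/3,M_f)
\ge W-m_s\sigma-\frac{\beta^3{\cal E}^4}{108\pi^2}.
\end{equation}
For $\sigma=0$ this is our first result,
\begin{equation} \label{result1}
\frac EA\ge\beta^{-3/4}\,(108\pi^2W)^{1/4}.
\end{equation}
It holds for every density, strangeness fraction $f_s=\rho_s/\rho_B$, and
potential $U$. Table~\ref{tab} lists its values.

\begin{table}[ht]
\begin{center}
\begin{tabular}{l|cccc}
$g$ & 0 & 2 & 3 & 4\\ \hline
bound on $E/A$ from $W_1$ & 1059 & 1087 & 1127 & 1192\\
bound on $E/A$ from $W_2$ & 1206 & 1238 & 1283 & 1357\\
$M_c$ from $W_2$          & 490  & 444  & 391  & 323
\end{tabular}
\end{center}
\caption{The lower bound (\ref{result1}) and the critical mass (\ref{Mc}) in MeV.
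The lattice input gives errors of about 1\% in the first row and 2\% in the
second.}
\label{tab}
\end{table}

Chirally restored SQM thus lies at least 129 MeV per baryon above $^{56}$Fe,
whatever the coupling. To evade this one would need $\Sigma_0^{1/3}<196$ MeV. The
bound also bears on the metastability left open in ref.~\cite{SGT}. It exceeds
the $\Lambda$ mass of 1116 MeV for $g\ge3$ with $W_1$, and for all $g$ with $W_2$.
In these cases matter with $\rho_u=\rho_d$ and $f_s\le1$ lies above the threshold
for strong decay into nucleons and $\Lambda$'s.

With $W_2$, free quarks already exceed the 1130 MeV obtained in ref.~\cite{BC2}
with the help of the perturbative corrections. That work also quotes an upper
estimate $B^{1/4}\approx190$ MeV from a perturbative fit to thermal lattice data,
which is compatible with $W_1$ but lies below $W_2$. As its authors point out,
this estimate becomes much weaker if the fit starts at a higher temperature.

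The argument has a counterpart that does not refer to quasiparticles. Follow any
phase of QCD from $m=m_s$ to $m=0$ at fixed quark densities, and let $h(m)$ be its
energy density without vacuum subtraction. By the Hellmann--Feynman theorem
(cf.~\cite{CFG}), $h(0)=h(m_s)+m_s\bar\sigma$, where $\bar\sigma$ is the average
of the in-medium $-\langle\bar ss\rangle$ along the way. The pressure
$P_0(\mu_B)$ of massless QCD is the maximum of $\mu_B\rho_B-h(0)+\epsilon_v(0)$
over all states. Inserting our state, for which
${\cal E}\rho_B=h(m_s)-\epsilon_v(m_s)$, gives the exact inequality
\begin{equation} \label{exact}
P_0({\cal E})\ge W-m_s\bar\sigma .
\end{equation}
In a chirally symmetric phase $m_s\bar\sigma$ is small and negative, equal to
$-3m_s^2\mu^2/(4\pi^2)$ at leading order. For $\bar\sigma\le0$, absolute stability
requires $P_0(930\ \mbox{MeV})$ to exceed the free pressure
$\mu_B^4/(108\pi^2)=0.702\times10^9$ MeV$^4$ by a factor 1.68 ($W_1$) or 2.8
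($W_2$). This is impossible if the trace anomaly $\mu_BP_0'-4P_0$ of massless QCD
is non-negative above 930 MeV, because $P_0/\mu_B^4$ then approaches its free limit
from below. Such positivity has been conjectured for baryonic matter \cite{FFMP},
but it has not been proved.

Pairing works in the opposite direction. If the usual color-flavor locking term
$3\Delta^2\mu^2/\pi^2$ \cite{LH} is added to the pressure in (\ref{master}),
absolute stability at $\sigma=0$ requires
\begin{equation}
\frac{3\Delta^2\mu^2}{\pi^2}\ge W-\frac{3\beta^3\mu^4}{4\pi^2},\qquad
\mu=310\ \mbox{MeV}.
\end{equation}
For every $g$ this means $\Delta\ge128$ MeV with $W_1$ and $\Delta\ge209$ MeV with
$W_2$.

\section{Strange Quark Matter with a Residual Condensate}
We now return to unpaired quasiparticles and allow $\sigma\ne0$. By
(\ref{master}), ${\cal E}\le930$ MeV requires
\begin{equation} \label{residual}
m_s\sigma\ge W-0.702\times10^9\ \mbox{MeV}^4 .
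\end{equation}
With $W_2$ this reads $\sigma\ge0.56\,\Sigma_s$. More than half of the strange
condensate has to survive in absolutely stable matter.

To see whether strange quarks can be present in such a background, we need a
relation between their mass and the condensate. Let $M_v$ be the vacuum value of
$M_s$. We assume
\begin{equation} \label{scaling}
M_u=M_d,\qquad \frac{\sigma}{\Sigma_s}\le\frac{M_s}{M_v}\quad\mbox{for } M_s\le M_v ,
\end{equation}
i.e., the strange mass does not melt faster than the strange condensate. This
holds if $M_s$ or $M_s-m_s$ is proportional to $\sigma$, as in the isospin
symmetric quark-meson model with a linear symmetry breaking term and any
potential.

Consider an electrically neutral state with $\rho_s>0$ and ${\cal E}\le930$ MeV.
Choose any $\mu_u\le\mu_d$ and put $\mu_s=\mu_d$, $\mu_e=\mu_d-\mu_u$. Neutrality,
$3\rho_e=2\rho_u-\rho_d-\rho_s$, gives $\sum_i\mu_i\rho_i=(\mu_u+2\mu_d)\rho_B$.
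Summing (\ref{legendre}) over all species, we get
\begin{equation} \label{neutral}
\epsilon-(\mu_u+2\mu_d)\rho_B\ge
B-p(\mu_u,M_u)-p(\mu_d,M_d)-p(\mu_d,M_s)-p_e .
\end{equation}
We use this inequality twice.

First we take $\mu_d=\bar\mu$ and $\mu_u=2^{-1/3}\bar\mu$, where
$\bar\mu=332.9$ MeV is fixed by $\mu_u+2\mu_d=930$ MeV. The left side of
(\ref{neutral}) is then not positive. By (\ref{pbound}) the pressure of light
quarks and electrons is at most
\begin{equation}
\bar P=\frac{\beta^3(\mu_u^4+\bar\mu^4)}{4\pi^2}+p_e
=(4.345\,\beta^3+0.002)\times10^8\ \mbox{MeV}^4 .
\end{equation}
Let the vacuum mass satisfy
\begin{equation} \label{Mc}
M_v>M_c=\beta^2\bar\mu\,\frac{m_s\Sigma_s}{W-\bar P}.
\end{equation}
Since $W\le m_s\Sigma_s$, this implies $M_v>\beta^2\bar\mu$. Now suppose that
$x=M_s/(\beta^2\bar\mu)\le1$. The maximum of $(1-x)(1+x)^2$ on $[0,1]$ is $32/27$,
so $(1-x^2)^2\le\frac{32}{27}(1-x)$. Inserting (\ref{Bbound}), (\ref{pbound}), and
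(\ref{scaling}) into (\ref{neutral}) then yields
\begin{equation} \label{linear}
W\le\bar P+(1-x)\,\frac{8\beta^3\bar\mu^4}{27\pi^2}
+x\,\frac{\beta^2\bar\mu\,m_s\Sigma_s}{M_v}.
\end{equation}
The right side is linear in $x$. At $x=0$ it is below
$0.81\times10^9\ \mbox{MeV}^4<W_1$, and at $x=1$ it is below $W$ by (\ref{Mc}).
Thus (\ref{linear}) fails on the whole interval, and we conclude that
\begin{equation} \label{heavy}
M_s>\beta^2\bar\mu .
\end{equation}

Second, we take $\mu_u+2\mu_d={\cal E}$ and vary $\mu_d/\mu_u$ from 1 to
$2^{1/3}$, so that $\mu_d\le\bar\mu$ throughout. In the same background $\phi$,
matter with these chemical potentials contains no strange quarks, by
(\ref{heavy}). Its charge density is
\begin{equation}
\frac23\,\rho(\mu_u,M_u)-\frac13\,\rho(\mu_d,M_u)-\frac{\mu_e^3}{3\pi^2}.
\end{equation}
This is non-negative at $\mu_d=\mu_u$. It is negative at $\mu_d=2^{1/3}\mu_u$,
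because $\rho/\mu^3$ does not decrease. It therefore vanishes at some point, which
defines a neutral two-flavor state with energy density $\epsilon'$ and baryon
density $\rho_B'$. At this point the left side of (\ref{neutral}) is zero and the
right side equals $\epsilon'-{\cal E}\rho_B'$. The inequality is strict, since
$\rho_s>0=\rho(\mu_d,M_s)$. Because $\epsilon'\ge0$, it follows that $\rho_B'>0$
and
\begin{equation} \label{result2}
\epsilon'/\rho_B'<{\cal E}.
\end{equation}

This is our second result. {\it Under the conditions (\ref{scaling}) and
(\ref{Mc}), every neutral state with strange quarks and $E/A\le930$ MeV has a
higher energy per baryon than a neutral state without them. The window
(\ref{window}) is empty for every potential $U$.}

The values of $M_c$ are given in Table~\ref{tab}. They are to be compared with
constituent masses such as $M_\phi/2=510$ MeV, $M_\Omega/3=557$ MeV, or the 548
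MeV of ref.~\cite{HRZ}. At $g=0$ the error of $\Sigma_s$ moves $M_c$ between 468
and 508 MeV. In contrast to (\ref{result1}), this result needs the one-loop value
$W_2$, and at small $g$ it is sensitive to the truncation. Dropping $L$ would give
$M_c=586$ MeV at $g=0$, but only 463 MeV at $g=3$. The medium effects of
ref.~\cite{SGT} thus provide a safe margin at realistic coupling.

The stable SQM of ref.~\cite{PKD} lies outside these assumptions. Apart from
containing vector interactions, all its accepted solutions generate the strange
mass from the light condensate, with a contribution of the opposite sign from the
strange condensate. A repulsive interaction added to (\ref{total}) leaves
(\ref{result1}), (\ref{residual}), and (\ref{heavy}) intact, but the comparison
(\ref{result2}) would have to be reconsidered.

In summary, chirally restored quasiparticle matter is unbound for all couplings
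and all bag constants compatible with the strange condensate of the vacuum. Under
(\ref{scaling}) and (\ref{Mc}), partial restoration does not make SQM the ground
state either. This is not an unconditional exclusion in QCD. We have not ruled
out very large gaps, or phases which combine light strange quarks with a largely
intact strange condensate. Stable two-flavor matter \cite{HRZ} also remains
possible.

The bound on $B$ also restricts strange quark stars. For $\sigma=0$ and
negligible $M_f$ the pressure is $(\epsilon-4B)/3$ for every constant $g$, and the
maximum mass of a self-bound star is
$2.03\,M_\odot\,(56\ \mbox{MeV\,fm}^{-3}/B)^{1/2}$ \cite{BW,HZS}. With
$W_1=154$ MeV\,fm$^{-3}$ this is at most $1.23\,M_\odot$, and with
$W_2=259$ MeV\,fm$^{-3}$ at most $0.95\,M_\odot$. Such matter could therefore not
make up the observed pulsars of two solar masses.

\end{document}
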